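\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathcal H^{n-1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm d}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\supp}{supp}

\title[A symmetry theorem for the heat equation]{A sharp symmetry theorem for the\\ heat equation in rough domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We solve the parabolic symmetry problem of Lewis and Vogel in general open sets. Suppose that the time slices of the set have finite volume, and that the adjoint caloric measure with pole at the origin has density $\lambda|x|/(2t)$ with respect to surface measure. We prove that the set is a heat ball, provided that its Green function is locally Lipschitz in space. An upper growth bound for surface measure is sufficient for this. Earlier results required the boundary to be locally a Lip(1,1/2) graph. In space dimensions $n\geq2$ we show that no weaker modulus of continuity can replace the Lipschitz condition. We also obtain a stability estimate with the best constant.
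\end{abstract}

\maketitle

\section{Introduction}

For $n\geq1$, let
\[
W(x,t)=(4\pi t)^{-n/2}e^{-|x|^2/(4t)},\qquad x\in\R^n,\ t>0,
\]
be the fundamental solution of the heat equation $\partial_tu-\Delta u=0$. Given $\lambda>0$, the set $E_\lambda:=\{W>\lambda\}$ is called a heat ball. Its Green function with pole at the origin is $(W-\lambda)_+$, and the spatial gradient of this function has length $\lambda|x|/(2t)$ on $\partial E_\lambda$. This is the kernel in the mean value formula of Fulks \cite{Fu}. The parabolic symmetry problem asks whether the heat ball is the only domain with this Poisson kernel. Since the kernel is prescribed only almost everywhere, the difficulty of the problem depends on how rough the boundary is allowed to be.

The elliptic version is well understood. Lewis and Vogel \cite{LV3} proved that a bounded domain, regular for the Dirichlet problem, is a ball if its harmonic measure is a constant multiple of surface measure and satisfies an upper growth bound of order $n-1$. Without the growth bound there are counterexamples, due to Keldysh and Lavrentiev \cite{KL} in the plane and to Lewis and Vogel \cite{LV1} in higher dimensions. For Serrin's problem, a rigidity theorem of the same type was proved by Figalli and Zhang \cite{FZ}. For the heat equation, Lewis and Vogel \cite{LV2} obtained symmetry under regularity assumptions on the boundary, and Lewis and Nystr\"om \cite{LN} extended this to bounded domains whose lateral boundary is locally a Lip(1,1/2) graph. To our knowledge, neither rigidity nor a counterexample was known beyond that class. In this paper we supply both.

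We need two definitions. Let $0<T\leq\infty$ and $S_T:=\R^n\times(0,T)$. We say that $u\in C(S_T)$ is a \emph{Green function} of the open set $\Omega\subset S_T$ if
\begin{equation}\label{green}
\Omega=\{u>0\},\quad \partial_tu=\Delta u\text{ in }\Omega,\quad 0\leq u\leq W,\quad \lim_{t\to0}\int u(x,t)\dd x=1.
\end{equation}
Then $\omega:=\Delta u-\partial_tu$ is a Radon measure on $S_T$, carried by $\partial\Omega$. It is the adjoint caloric measure with pole at the origin.

For $E\subset\R^{n+1}$ we write $E_t:=\{x:(x,t)\in E\}$, and to a Borel set $\Gamma$ we associate the measure
\[
\sigma_\Gamma(E):=\int\HH\bigl((E\cap\Gamma)_t\bigr)\dd t .
\]
We call $\sigma=\sigma_\Gamma$ a \emph{surface measure} for $\Omega$ if it is locally finite in $S_T$, if $\Gamma\subset\partial\Omega\cap S_T$, and if $\Gamma_t$ contains the measure theoretic boundary $\partial_*\Omega_t$ for a.e.\ $t$. Thus one may use the topological boundary, the measure theoretic boundary, or anything in between.

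\begin{theorem}\label{sym}
Let $u$ be a Green function of $\Omega\subset S_T$, assume that $|\Omega_t|<\infty$ for a.e.\ $t$, and let $\sigma$ be a surface measure for $\Omega$. Assume one of the following two conditions.
\begin{itemize}
\item[(i)] $\nabla u\in L^\infty_{\rm loc}(S_T)$.
\item[(ii)] For each compact $K\subset S_T$ there is $C_K$ such that $\sigma(Q_r(z))\leq C_Kr^{n+1}$ for all small parabolic cylinders $Q_r(z)$ with $z\in K$.
\end{itemize}
If, for some $\lambda>0$,
\begin{equation}\label{over}
\dd\omega=\lambda\frac{|x|}{2t}\dd\sigma\quad\text{in }S_T,
\end{equation}
then $\Omega=E_\lambda\cap S_T$ and $u=(W-\lambda)_+$. More generally, if $0<\lambda_1\leq\lambda_2$ and
\begin{equation}\label{over2}
\lambda_1\frac{|x|}{2t}\dd\sigma\leq\dd\omega\leq\lambda_2\frac{|x|}{2t}\dd\sigma\quad\text{in }S_T,
\end{equation}
then
\begin{equation}\label{stab}
E_{\lambda_2}\cap S_T\subset\Omega,\qquad
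\iint_{\Omega\setminus E_{\lambda_2}}\frac n{2t}\dd x\dd t\leq\frac1{\lambda_1}-\frac1{\lambda_2}.
\end{equation}
\end{theorem}

Equality holds in \eqref{stab} when $T=\infty$ and $\Omega=E_{\lambda_1}$. The theorem assumes no graph structure, rectifiability, lower density bound or connectivity. The constants in (i) and (ii) may also blow up at any rate as $t\to0$. Our second result shows that (i) cannot be relaxed.

\begin{theorem}\label{pseudo}
Let $n\geq2$, $\Lambda>\lambda>0$, and define $T$ by $W(0,T)=\Lambda$. Let $\varpi:(0,\infty)\to(0,\infty)$ be non-decreasing, with $\varpi(r)/r\to\infty$ as $r\to0$. Then there is an open set $\Omega\subset E_\Lambda$, with a Green function $u$ in $S_T$, such that the following holds.
\begin{itemize}
\item[(a)] $\sigma_{\partial\Omega}$ is locally finite in $S_T$, and \eqref{over} holds for every surface measure $\sigma$ for $\Omega$.
\item[(b)] The function $f=u-(W-\Lambda)_+$ satisfies $|f(x,t)-f(y,t)|\leq\varpi(|x-y|)$ for $x\neq y$.
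\end{itemize}
In particular, \eqref{over} holds although $\Omega\neq E_\lambda\cap S_T$.
\end{theorem}

The set in Theorem \ref{pseudo} is bounded and closes up at time $T$, so its boundary is a parabolic analogue of the pseudospheres of \cite{LV1}. We do not know whether (i) can be dropped when $n=1$.

Theorem \ref{sym} is derived from a local statement, which turns an almost everywhere bound for the Poisson kernel into a gradient bound at every boundary point.

\begin{theorem}\label{grad}
Let $O\subset\R^{n+1}$ be open. Let $u\in C(O)$ be non-negative and caloric in $\{u>0\}$, with $\nabla u\in L^\infty_{\rm loc}(O)$. Let $k\in C(O)$ be non-negative, let $\Gamma\subset O$ be a Borel set such that $\sigma_\Gamma$ is locally finite in $O$, and assume that
\[
\Delta u-\partial_tu\leq k\,\sigma_\Gamma\quad\text{in }O.
\]
Then, for every $z_0\in O\cap\partial\{u>0\}$,
\[
\limsup_{z\to z_0,\ u(z)>0}|\nabla u(z)|\leq k(z_0).
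\]
\end{theorem}

Let us explain why the elliptic argument does not carry over. The hypothesis concerns the adjoint caloric measure, while the maximum principle for $\nabla u$ involves the caloric measure. These two measures can be mutually singular, even on a Lip(1,1/2) graph \cite{KW}. In \cite{LN} this is overcome by using a square function estimate to show that the graph is a regular Lip(1,1/2) graph, on which both measures are equivalent to surface measure.

Our proof does not use caloric measure. It rests on a divergence identity, Lemma \ref{ident}. The cancellation behind this identity is taken from \cite{LN} and \cite{Ny}, where weighted integrations by parts are combined so that the terms without a factor $u$ drop out. In those papers the outcome is an upper bound for a square function. We use weights which vanish where $|\nabla u|\leq\kappa$, and we keep track of the boundary term. This term is a non-negative measure, and it vanishes when $\kappa>k$. We then blow up along points where $|\nabla u|$ is almost maximal, a standard device in free boundary problems, see for example \cite{CLW}. In the proof of Theorem \ref{pseudo}, the idea of roughening the boundary while controlling $\int|\nabla u|\log|\nabla u|\dd\sigma$ comes from \cite{KL,LV1}.

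\subsection{Organization of the paper}
Section \ref{pre} contains notation and some elementary estimates. Theorem \ref{grad} is proved in Section \ref{secgrad}, and it is applied in Section \ref{secsym} to prove Theorem \ref{sym}. The construction for Theorem \ref{pseudo} is carried out in Section \ref{secpseudo}.

\section{Preliminaries}\label{pre}

\subsection{Notation}
Points of $\R^{n+1}$ are written $z=(x,t)$. We put $\|z\|:=|x|+|t|^{1/2}$ and $Q_r(z):=B(x,r)\times(t-r^2,t+r^2)$. The operators $\nabla$, $\nabla^2$, $\dv$ and $\Delta$ act in $x$. We let $\alpha$ be the volume of the unit ball of $\R^{n-1}$, with $\alpha=1$ if $n=1$. Hausdorff measure $\HH$ is normalized to agree with area on hyperplanes, and $\HH_\delta$ is its approximation by coverings with sets of diameter at most $\delta$.

\subsection{Surface measure}
We use three classical facts. First, $t\mapsto\HH(E_t)$ is Lebesgue measurable when $E$ is a Borel set, see \cite{MM}. Second, a measurable set $A\subset\R^n$ has locally finite perimeter if $\HH$ is locally finite on $\partial_*A$, and the Gauss--Green formula then holds on $\partial_*A$, see \cite[Chapter 5]{EG}. Third, if $A\subset\R^n$ is a Borel set with $\HH(A)<\infty$, then
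\begin{equation}\label{dens}
\limsup_{r\to0}\ \sup_{y\in B(x,r)}\frac{\HH(A\cap B(y,r))}{\alpha r^{n-1}}\leq1
\quad\text{for $\HH$-a.e.\ }x\in A,
\end{equation}
see \cite[Theorem 2.3]{Fa}. No rectifiability is needed in \eqref{dens}.

\begin{lemma}\label{egor}
Let $\sigma_\Gamma$ be finite and let $\theta>1$. There are Borel sets $\Gamma^j\subset\Gamma$ such that $\sigma_\Gamma(\Gamma\setminus\Gamma^j)\to0$ and
\[
\sigma_\Gamma\bigl(\Gamma^j\cap(B(y,r)\times I)\bigr)\leq\theta\alpha r^{n-1}|I|
\]
for all $y\in\R^n$, all $r<1/j$ and all intervals $I$.
\end{lemma}

\begin{proof}
Let $\Gamma^j$ consist of those $(x,t)\in\Gamma$ for which $\HH(\Gamma_t\cap B)\leq\theta\alpha\rho^{n-1}$ for every ball $B\ni x$ with rational center and rational radius $\rho<1/j$. After we discard a null set of times, these are increasing Borel sets. By \eqref{dens} they exhaust $\sigma_\Gamma$-almost all of $\Gamma$. To obtain the inequality, approximate $B(y,r)$ from outside by rational balls and integrate in $t$.
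\end{proof}

\subsection{Admissible functions}
We call $u$ \emph{admissible} in an open set $O$ if $u\in C(O)$, $u\geq0$, and $u$ is caloric in $\{u>0\}$. We write
\[
g:=|\nabla u|,\qquad \omega_u:=\Delta u-\partial_tu,
\]
where $\omega_u$ is taken in the sense of distributions. Pointwise expressions which contain derivatives of $u$ are defined to be zero on $\{u=0\}$.

\begin{lemma}\label{basic}
Let $u$ be admissible in $O$. Then $\omega_u$ is a non-negative Radon measure, and
\begin{equation}\label{layer}
\iint_{\{0<u<\eps\}}g^2\eta\dd x\dd t\leq\eps\iint u\,|\Delta\eta+\partial_t\eta|\dd x\dd t
\end{equation}
for all $\eps>0$ and $0\leq\eta\in C_0^\infty(O)$. If $Q_{4r}(z)\subset O$ and $g\leq L$ in $Q_{4r}(z)$, then, with $C=C(n)$,
\begin{align}
|u(z_1)-u(z_2)|&\leq CL\|z_1-z_2\|\quad\text{for }z_1,z_2\in Q_r(z),\label{lip}\\
u(z)|\nabla^2u(z)|&\leq CL\bigl(L+u(z)/r\bigr).\label{hess}
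\end{align}
\end{lemma}

\begin{proof}
Let $F$ be smooth and convex, zero near $0$, with $0\leq F'\leq1$. Then $F(u)$ is smooth in $O$ and $(\Delta-\partial_t)F(u)=F''(u)g^2$. Letting $F(u)\to u$ shows that $\omega_u\geq0$. Letting $F''$ increase to $\eps^{-1}1_{(0,\eps)}$ gives \eqref{layer}.

Now let $g\leq L$. Then $u$ is $L$-Lipschitz in $x$. Fix $x$ and $s<t$, and put $\rho=(t-s)^{1/2}$. If $u(x,\cdot)\geq2L\rho$ on an interval $J\subset[s,t]$, then $u$ is caloric in $B(x,\rho)\times J$. A spatial mollification of $u$ at scale $\rho$, evaluated at $x$, then has time derivative bounded by $CL/\rho$, and it differs from $u$ by at most $L\rho$. Hence $u(x,\cdot)$ oscillates by at most $CL\rho$ on $J$. If we can take $J=[s,t]$, this proves \eqref{lip}. Otherwise, by considering the maximal such intervals which contain $s$ or $t$, we find that $u(x,s)$ and $u(x,t)$ are both at most $CL\rho$, and \eqref{lip} follows again.

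By \eqref{lip}, if $u(z)>0$ then $u$ is caloric in the cylinder of radius $\min\{cu(z)/L,r\}$ about $z$. The interior estimate for the caloric function $\nabla u$ gives \eqref{hess}.
\end{proof}

We will use the following consequence of \eqref{lip}. Consider admissible functions on a cylinder, or on cylinders which exhaust $\R^{n+1}$, which satisfy $g\leq L$ and are bounded at one point. Then a subsequence converges locally uniformly to an admissible function $U$. The convergence is smooth on compact subsets of $\{U>0\}$, and the associated measures converge weakly to $\omega_U$.

\begin{lemma}\label{growth}
Let $u$ be admissible in $O$, and assume that $\omega_u(Q_r(z))\leq Cr^{n+1}$ for small $r$, locally uniformly in $z\in O$. Then $\nabla u\in L^\infty_{\rm loc}(O)$.
\end{lemma}

\begin{proof}
Let $\tilde\omega$ be the restriction of $\omega_u$ to a cylinder $Q\Subset O$. Then $\tilde\omega$ satisfies the growth bound for all centers and radii. Extend $W$ by zero to $t\leq0$. The function $u+W*\tilde\omega$ is caloric in $Q$, and
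\[
W(z)\leq C\|z\|^{-n},\qquad |\nabla^2W(z)|+|\partial_tW(z)|\leq C\|z\|^{-n-2}.
\]
Let $z_0$ lie in a fixed compact subset of $Q$ and let $r$ be small. We sum over dyadic annuli. On $Q_r(z_0)$, the potential of the part of $\tilde\omega$ in $Q_{2r}(z_0)$ is at most $Cr$. On the same cylinder, the spatial Hessian and the time derivative of the potential of the remaining part are at most $C/r$. Hence there is an affine function $\ell=\ell(x)$ with $|u-\ell|\leq Cr$ in $Q_r(z_0)$.

If $u(z_0)=0$, then $|\ell(x_0)|\leq Cr$, while $\ell\geq-Cr$ on $B(x_0,r)$. So $|\nabla\ell|\leq C$, and $u\leq Cr$ in $Q_r(z_0)$. Thus $u$ is locally bounded by a multiple of the parabolic distance to $\{u=0\}$. The interior gradient estimate completes the proof.
\end{proof}

Finally, let $u$ be a Green function as in \eqref{green}. Testing $\omega=\Delta u-\partial_tu$ with cutoff functions and using $u\leq W$, we obtain
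\begin{equation}\label{mass}
\omega\bigl(\R^n\times(0,\tau)\bigr)=1-\int u(x,\tau)\dd x,\qquad0<\tau<T.
\end{equation}

\section{Proof of Theorem \ref{grad}}\label{secgrad}

\subsection{A divergence identity}
Given $\kappa>0$, we introduce the following functions of $g$:
\[
h:=(g-\kappa)_+,\qquad\psi:=\frac{h^4}4,\qquad\chi:=\frac{\psi'}g=\frac{h^3}g,\qquad\varphi:=\frac{\psi+g\psi'}2.
\]
The last three are of class $C^2$ and vanish for $g\leq\kappa$. Moreover $\varphi-\psi\geq\frac38gh^3$. For an admissible function $u$ we set
\begin{equation}\label{field}
X_u:=u\nabla\varphi+u\chi\bigl(\Delta u\,\nabla u-\nabla^2u\,\nabla u\bigr)-(\varphi-\psi)\nabla u .
\end{equation}

\begin{lemma}\label{ident}
In $\{u>0\}$ we have
\[
\dv X_u-\partial_t(u\varphi)=u\,\mathcal Q_u,\qquad\text{where}\quad\mathcal Q_u\geq\tfrac32h^2|\nabla^2u|^2 .
\]
\end{lemma}

\begin{proof}
We may assume that $g>0$. Put $a:=g^{-2}\nabla^2u\nabla u\cdot\nabla u$ and $Y:=\Delta u\nabla u-\nabla^2u\nabla u$. Since $\partial_tu=\Delta u$,
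\begin{align*}
\dv(u\nabla\varphi-\varphi\nabla u)-\partial_t(u\varphi)&=u(\Delta-\partial_t)\varphi-2\varphi\Delta u,\\
\dv(u\chi Y)&=u\dv(\chi Y)+g\psi'(\Delta u-a),\\
\dv(\psi\nabla u)&=\psi\Delta u+g\psi'a .
\end{align*}
When we add these identities, the terms without a factor $u$ cancel, because $2\varphi=\psi+g\psi'$. Hence $\mathcal Q_u=(\Delta-\partial_t)\varphi+\dv(\chi Y)$. Next,
\begin{align*}
(\Delta-\partial_t)\varphi&=\varphi''|\nabla g|^2+\frac{\varphi'}g\bigl(|\nabla^2u|^2-|\nabla g|^2\bigr),\\
\dv(\chi Y)&=\chi\bigl((\Delta u)^2-|\nabla^2u|^2\bigr)+g\chi'\bigl(a\Delta u-|\nabla g|^2\bigr).
\end{align*}
Using $\varphi'/g=\chi+\psi''/2$, $\varphi''=(3\psi''+g\psi''')/2$ and $g\chi'=\psi''-\chi$, we find
\[
\mathcal Q_u=\frac32h^2|\nabla^2u|^2+3gh|\nabla g|^2+\frac{h^3}g(\Delta u)^2+\Bigl(3h^2-\frac{h^3}g\Bigr)a\Delta u .
\]
Since $|a|\leq|\nabla g|$, the second and third terms add up to at least $2\sqrt3\,h^2|a\Delta u|$. Since $h\leq g$, the last term is at most $3h^2|a\Delta u|$ in absolute value.
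\end{proof}

\subsection{The square function and the boundary term}
Fix a smooth function $f$ with $f=0$ on $(-\infty,1]$, $f=1$ on $[2,\infty)$ and $0\leq f'\leq2$. Put $f_\eps(s):=f(s/\eps)$.

\begin{lemma}\label{square}
Let $u$ be admissible in $O$, with $g$ locally bounded. Then $X_u\in L^\infty_{\rm loc}(O)$ and $u\mathcal Q_u\in L^1_{\rm loc}(O)$. As $\eps\to0$, the measures
\begin{equation}\label{mueps}
f_\eps'(u)\,(\varphi-\psi)\,g^2\dd x\dd t
\end{equation}
converge weakly to a non-negative Radon measure $\mu_u$, and
\begin{equation}\label{dist}
\dv X_u-\partial_t(u\varphi)=u\mathcal Q_u-\mu_u\quad\text{in }\mathcal D'(O).
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{hess}, on compact subsets of $O$ we have
\begin{equation}\label{Xb}
|X_u|+u\varphi+u\varphi|\partial_tu|\leq C\,1_{\{g>\kappa\}} .
\end{equation}
Let $0\leq\eta\in C_0^\infty(O)$. Testing Lemma \ref{ident} with $\eta f_\eps(u)$ gives
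\begin{align}\label{test}
\iint u\mathcal Q_u\,\eta f_\eps(u)
=&-\iint f_\eps(u)\bigl(X_u\cdot\nabla\eta-u\varphi\,\partial_t\eta\bigr)\notag\\
&-\iint\eta f_\eps'(u)\bigl(X_u\cdot\nabla u-u\varphi\,\partial_tu\bigr).
\end{align}
By \eqref{Xb} and \eqref{layer}, the right hand side is bounded independently of $\eps$. Therefore $u\mathcal Q_u\in L^1_{\rm loc}(O)$. By \eqref{field},
\[
X_u\cdot\nabla u-u\varphi\,\partial_tu=-(\varphi-\psi)g^2+O\bigl(uh^2|\nabla^2u|\bigr).
\]
The contribution of the error to the last integral in \eqref{test} is at most
\[
C\Bigl(\iint_{\{0<u<2\eps\}}\eta\,uh^2|\nabla^2u|^2\Bigr)^{1/2}
\Bigl(\frac1\eps\iint_{\{0<u<2\eps\}}\eta\,g^2\Bigr)^{1/2}.
\]
The first factor tends to zero, and the second is bounded by \eqref{layer}. The other two integrals in \eqref{test} converge by dominated convergence. Hence the non-negative measures \eqref{mueps} converge, and \eqref{dist} holds.
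\end{proof}

\subsection{Vanishing of the boundary term}
Lemma \ref{square}, applied with $\kappa/4$ in place of $\kappa$, shows that
\[
\dd\mathcal S_u:=u|\nabla^2u|^2\,1_{\{g>\kappa/2\}}\dd x\dd t
\]
is a locally finite measure.

\begin{lemma}\label{cube}
Let $0<k_1<\kappa\leq L$ and $R:=2+2/\kappa$. There is $c=c(n,k_1,\kappa,L)>0$ with the following property. Let $U$ be admissible in $Q_R=Q_R(0)$, with
\[
|\nabla U|\leq L,\qquad1\leq U(0)\leq2,\qquad|\nabla U(0)|\geq\kappa .
\]
Assume that $\omega_U=\omega'+\omega''$, where $\omega',\omega''\geq0$ and $\omega'(B\times(-1,1))\leq2\alpha k_1$ for every unit ball $B\subset B(0,R)$. Then $\mathcal S_U(Q_R)+\omega''(Q_R)\geq c$.
\end{lemma}

\begin{proof}
Otherwise there is a sequence for which this sum tends to zero. Let $U$ be the limit of a subsequence. Then $1\leq U(0)\leq2$, $|\nabla U(0)|\geq\kappa$, and
\begin{equation}\label{upper}
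\omega_U(B\times(-1,1))\leq2\alpha k_1
\end{equation}
for all open unit balls $B\subset B(0,R)$. On the open set $\{U>0,\ |\nabla U|>\kappa/2\}$ we have $\nabla^2U=0$, and hence $\partial_tU=0$. So $U$ is locally an affine function of $x$ on this set.

Let $\ell$ be the affine function which agrees with $U$ near $0$. The set of points near which $U=\ell$ is both open and closed in the convex set $Q_R\cap\{\ell>0\}$. Thus $U=\ell$ on all of $Q_R\cap\{\ell>0\}$. It follows that $U-\ell_+$ is admissible, so $\omega_U\geq\omega_{\ell_+}$ by Lemma \ref{basic}. The hyperplane $\{\ell=0\}$ contains a point $y$ with $|y|\leq2/\kappa$. Therefore
\[
\omega_U\bigl(B(y,1)\times(-1,1)\bigr)\geq2\alpha|\nabla\ell|\geq2\alpha\kappa,
\]
which contradicts \eqref{upper}.
\end{proof}

\begin{lemma}\label{vanish}
Let $u$ be admissible in $O$, with $g\leq L$. Assume that $\omega_u\leq k_0\sigma_\Gamma$, where $\sigma_\Gamma$ is finite and $0<k_0<\kappa$. Then $\mu_u=0$.
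\end{lemma}

\begin{proof}
We may assume that $\kappa\leq L$. Choose $\theta>1$ with $k_1:=\theta k_0<\kappa$, and let $\Gamma^j$ be as in Lemma \ref{egor}. Let $K\subset O$ be compact, let $K'\subset O$ be a compact neighbourhood of $K$, and set
\[
A_\eps:=K\cap\{\eps<u<2\eps,\ g>\kappa\}.
\]
In view of \eqref{mueps}, it suffices to prove that $|A_\eps|/\eps\to0$.

Fix $j$, and let $\eps<1/j$ be small. For $z=(x,t)\in A_\eps$ we apply Lemma \ref{cube} to $U(y,s)=\eps^{-1}u(x+\eps y,t+\eps^2s)$. For $\omega'$ we take the rescaled restriction of $\omega_u$ to $\Gamma^j$. Scaling back, we obtain
\[
\mathcal S_u(Q_{R\eps}(z))+\omega_u(Q_{R\eps}(z)\setminus\Gamma^j)\geq c\,\eps^{n+1}.
\]
We sum this inequality over a maximal $\eps$-separated subset of $A_\eps$, with respect to the parabolic distance. The corresponding cylinders cover $A_\eps$ and have bounded overlap. By \eqref{lip}, they lie in $\{u<C\eps\}$. Hence
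\[
\frac{|A_\eps|}\eps\leq C\,\mathcal S_u\bigl(K'\cap\{0<u<C\eps\}\bigr)+Ck_0\,\sigma_\Gamma(\Gamma\setminus\Gamma^j),
\]
with $C$ independent of $\eps$ and $j$. Let first $\eps\to0$ and then $j\to\infty$.
\end{proof}

\subsection{The blow-up argument}
Let $m$ be the upper limit in Theorem \ref{grad}, and suppose that $m>k(z_0)$. Choose $k(z_0)<k_0<\kappa<m$. After replacing $O$ by a small cylinder about $z_0$, we can apply Lemma \ref{vanish}. Then \eqref{dist} gives
\begin{equation}\label{sub}
\dv X_u-\partial_t(u\varphi)\geq0\quad\text{in }\mathcal D'(O).
\end{equation}
Choose $z_i=(x_i,t_i)\to z_0$ with $r_i:=u(z_i)>0$ and $g(z_i)\to m$. Then $r_i\to0$. Along a subsequence, the functions
\[
U_i(x,t):=r_i^{-1}u(x_i+r_ix,t_i+r_i^2t)
\]
converge to a function $U$ which is admissible in $\R^{n+1}$. We have $|\nabla U|\leq m$, $U(0)=1$, and $\nabla U(0)=me$ for a unit vector $e$.

Each $U_i$ satisfies \eqref{sub} on its domain, and we claim that $U$ does too. The bound \eqref{Xb} holds for $U_i$ on any compact set $K$, uniformly for large $i$. On $\{U>0\}$ we have pointwise convergence of $X_{U_i}$ and of $U_i\varphi(|\nabla U_i|)$. Given $\eps>0$, the set $K\cap\{U=0\}$ is contained in $\{U_i<\eps\}$ for large $i$. By \eqref{layer}, the part of this set where $|\nabla U_i|>\kappa$ has measure at most $C\eps$. Hence both quantities converge in $L^1_{\rm loc}$, which proves the claim. By \eqref{dist},
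\begin{equation}\label{ac}
\mu_U\leq U\mathcal Q_U\dd x\dd t .
\end{equation}
In particular, $\mu_U$ is absolutely continuous with respect to Lebesgue measure.

Let $\ell(x):=1+m\,x\cdot e$. Suppose that $U=\ell>0$ and $\nabla U=me$ at some point. The strong maximum principle for $\partial_eU$ shows that $\partial_eU=m$ in a backward cylinder at that point. There we have $\nabla U=me$ and $\partial_tU=0$, so $U=\ell$. We continue this conclusion along segments which start at the origin, and we find that
\[
U=\ell\quad\text{in }\{\ell>0\}\times(-\infty,0).
\]
By \eqref{mueps} it follows that $\mu_U\geq m(\varphi(m)-\psi(m))\,\sigma_\Pi$, where $\Pi=\{\ell=0\}\times(-\infty,0)$. The constant is positive since $m>\kappa$. This contradicts \eqref{ac}, and Theorem \ref{grad} is proved. \qed

\begin{corollary}\label{interior}
In the setting of Theorem \ref{grad}, if $Q_r(z)\Subset O$, then
\[
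|\nabla u(z)|\leq\sup_{Q_r(z)}k+\frac{C(n)}r\sup_{Q_r(z)}u .
\]
\end{corollary}

\begin{proof}
Let $\kappa=\sup_{Q_r(z)}k$. By Theorem \ref{grad}, $(g-\kappa)_+$ is continuous in $Q_r(z)$. It is subcaloric where it is positive, and hence in all of $Q_r(z)$. Its value at $z$ is therefore bounded by $C$ times the $L^2$ average of $g$ over $Q_{r/2}(z)$. We estimate this average by \eqref{layer}, with $\eps=2\sup_{Q_r(z)}u$.
\end{proof}

\section{Proof of Theorem \ref{sym}}\label{secsym}

Assume \eqref{over2}. By Lemma \ref{growth}, (ii) implies (i). So in both cases Theorem \ref{grad} and Corollary \ref{interior} apply in $S_T$, with $k=\lambda_2|x|/(2t)$.

\subsection{Behaviour at the pole}
We claim that, for every $R>0$,
\begin{equation}\label{pole}
\lim_{t\to0}\ t^{n/2}\sup_{|x|\leq R\sqrt t}(W-u)(x,t)=0 .
\end{equation}
Indeed, apply Corollary \ref{interior} with $r=\sqrt t/2$, and use $u\leq W$. For small $t$ and $|x|\leq R\sqrt t$ this gives $|\nabla u(x,t)|\leq C(n,R,\lambda_2)t^{-(n+1)/2}$. The non-negative functions $y\mapsto t^{n/2}(W-u)(\sqrt t\,y,t)$ are thus uniformly Lipschitz on bounded sets. Their integrals tend to zero by \eqref{green}, and \eqref{pole} follows.

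\subsection{A lower bound for the Green function}
Let $\Lambda>\lambda_2$ and $0<\eps<1$. For small $s>0$ consider the caloric function
\[
v(x,t):=W(x,t)-\eps W(x,t+s)-\Lambda .
\]
Choose $R$ with $2^{n/2}e^{-R^2/8}\leq\eps$. If $|x|\geq R\sqrt s$, then $W(x,s)\leq\eps W(x,2s)$. If $|x|\leq R\sqrt s$ and $s$ is small enough, then $(W-u)(x,s)\leq\eps W(x,2s)$ by \eqref{pole}. Hence $v(\cdot,s)<u(\cdot,s)$. We claim that
\begin{equation}\label{comp}
v\leq u\quad\text{in }\R^n\times[s,T).
\end{equation}

The function $v(0,\cdot)$ is decreasing, and $v(x,t)\leq v(0,t)$. So it suffices to prove \eqref{comp} for $t\leq t_1$, where $t_1<T$ and $v(0,t_1)>0$. Since $v\to-\Lambda$ as $|x|\to\infty$, the set $\{u\leq v\}\cap(\R^n\times[s,t_1])$ is compact. Suppose that it is not empty, and let $z_0=(x_0,t_0)$ be a point in it with $t_0$ minimal. Then $t_0>s$, $u(z_0)=v(z_0)$, and $u\geq v$ for $s\leq t\leq t_0$.

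If $u(z_0)>0$, the strong maximum principle produces an earlier point of the set, which is impossible. So $u(z_0)=v(z_0)=0$. Since $v(0,t_0)>0$, we have $x_0\neq0$, and
\[
|\nabla v(z_0)|=|x_0|\Bigl(\frac{W(x_0,t_0)}{2t_0}-\frac{\eps W(x_0,t_0+s)}{2(t_0+s)}\Bigr)
\geq\Lambda\frac{|x_0|}{2t_0}>k(z_0).
\]
Now use $u(\cdot,t_0)\geq v(\cdot,t_0)$ along the ray from $x_0$ in the direction $\nabla v(z_0)$. This shows that $z_0\in\partial\Omega$, and that the upper limit of $|\nabla u|$ at $z_0$ is at least $|\nabla v(z_0)|$. That contradicts Theorem \ref{grad}, so \eqref{comp} holds. Letting $s\to0$, then $\eps\to0$ and $\Lambda\to\lambda_2$, we conclude that
\begin{equation}\label{lower}
u\geq(W-\lambda_2)_+\quad\text{in }S_T .
\end{equation}
In particular $E_{\lambda_2}\cap S_T\subset\Omega$.

\subsection{Comparison of masses}
For a.e.\ $t$, the set $\Omega_t$ has finite volume and locally finite perimeter. Let $0\leq\eta\leq1$ be a smooth cutoff function equal to $1$ near the origin. We apply the Gauss--Green formula to the field $x\,\eta(x/R)$ and let $R\to\infty$. This gives
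\[
n|\Omega_t|\leq\int_{\Gamma_t}|x|\dd\HH .
\]
For $E\subset S_\infty$ and $0<\tau<T$, put $V_\tau(E):=\int_0^\tau\frac n{2t}|E_t|\dd t$. Using \eqref{over2}, \eqref{mass} and \eqref{lower}, we obtain
\begin{align}\label{chain}
\lambda_1V_\tau(\Omega)&\leq\omega\bigl(\R^n\times(0,\tau)\bigr)=1-\int u(x,\tau)\dd x\notag\\
&\leq1-\int(W(x,\tau)-\lambda_2)_+\dd x=\lambda_2V_\tau(E_{\lambda_2}).
\end{align}
The last equality is \eqref{mass} for the heat ball. It also shows that $\lambda_2V_\tau(E_{\lambda_2})\leq1$. Therefore
\[
V_\tau(\Omega\setminus E_{\lambda_2})\leq\Bigl(\frac{\lambda_2}{\lambda_1}-1\Bigr)V_\tau(E_{\lambda_2})\leq\frac1{\lambda_1}-\frac1{\lambda_2},
\]
and \eqref{stab} follows as $\tau\to T$. If $\lambda_1=\lambda_2=\lambda$, then equality holds throughout \eqref{chain}, because $V_\tau(\Omega)\geq V_\tau(E_\lambda)$. Together with \eqref{lower}, this gives $u=(W-\lambda)_+$. \qed

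\section{Proof of Theorem \ref{pseudo}}\label{secpseudo}

In this section $n\geq2$, $k:=\lambda|x|/(2t)$ and $u_0:=(W-\Lambda)_+$. Let $\mathcal A$ be the class of Green functions $v$ in $S_T$ with the following properties.
\begin{itemize}
\item $v\leq u_0$, $v=u_0$ for small $t$, and $v(0,t)>0$ for $0<t<T$.
\item The set $\{v>0\}$ has smooth boundary $\Sigma$ in $S_T$, and $v$ is smooth up to $\Sigma$.
\item The function $\rho:=|\nabla v|/k$ on $\Sigma$ satisfies $1<\inf\rho\leq\sup\rho<\infty$.
\end{itemize}
Clearly $u_0\in\mathcal A$, with $\rho=\Lambda/\lambda$. For $v\in\mathcal A$ we have $\omega_v=\rho k\,\sigma_\Sigma$, and this is a probability measure by \eqref{mass}. We define
\[
P(v):=\int k\dd\sigma_\Sigma=\int\rho^{-1}\dd\omega_v<1,\qquad\mathcal E(v):=\int\log\rho\dd\omega_v .
\]
We will increase $P$ to $1$ while keeping $\mathcal E$ bounded.

\subsection{A periodic model}
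Let $e,\nu\in\R^n$ be unit vectors with $(e\cdot\nu)^2\leq2/3$, let $0\leq a\leq1/4$, and put
\[
D_{a,\nu}:=\{y\in\R^n:\ y\cdot\nu>a\cos(y\cdot e)\}.
\]
This is a cylinder over a domain in the plane spanned by $e$ and $\nu$. The planar domain lies above a smooth periodic graph, whose period is between $2\pi$ and $2\pi\sqrt3$. We identify the plane with $\mathbb C$, so that $\nu=i$. Let $F$ map the planar domain conformally onto the upper half plane, with $F(\zeta)-\zeta$ periodic and bounded. Then $U:=\operatorname{Im}F$ is harmonic in $D_{a,\nu}$, vanishes on the boundary, and equals $y\cdot\nu+O(1)$.

Let $\langle\cdot\rangle$ denote the integral over one period of the boundary curve, with respect to arclength, divided by the period. Then, for an absolute constant $c>0$,
\begin{equation}\label{cell}
\langle1\rangle\geq1+ca^2,\qquad\langle|\nabla U|\rangle=1,\qquad\langle|\nabla U|\log|\nabla U|\rangle=0 .
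\end{equation}
The first relation holds because the graph has oscillation $2a$. The second holds because $|\nabla U|=|F'|$. For the third, note that $\log|F'|\circ F^{-1}$ is a bounded periodic harmonic function in the half plane which tends to $0$ at infinity, so its boundary mean is zero. By Schauder estimates, $|\nabla U|$ depends continuously on the parameters, and $|\nabla U|\to1$ uniformly as $a\to0$.

\subsection{One step of the construction}

\begin{lemma}\label{step}
Given $M>0$ and $0<\delta<1$, there is $c(M,\delta)>0$ with the following property. Let $v\in\mathcal A$ satisfy $\mathcal E(v)<M$ and $P(v)\leq1-\delta$. Then for all small $\eps>0$ there is $v_\eps\in\mathcal A$ such that\[
0\leq v-v_\eps\leq C\eps,\quad|\nabla(v-v_\eps)|\leq C,\quad
\mathcal E(v_\eps)<M,\quad P(v_\eps)\geq P(v)+c(M,\delta).
\]
Here $C$ may depend on $v$, but not on $\eps$.
\end{lemma}

\begin{proof}
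Since $\int(1-\rho^{-1})\dd\omega_v\geq\delta$, the set $\{\rho>1+\delta/2\}$ has $\omega_v$-measure at least $\delta/2$. Since $\mathcal E(v)<M$, the set $\{\rho\geq\exp(4M/\delta)\}$ has $\omega_v$-measure at most $\delta/4$. Let $\nu:=\nabla v/|\nabla v|$ on $\Sigma$. For $e=e_1$ or $e=e_2$, the relatively open set
\[
G:=\{1+\delta/2<\rho<\exp(4M/\delta),\ (e\cdot\nu)^2<2/3\}\subset\Sigma
\]
then satisfies $\int_Gk\dd\sigma_\Sigma\geq c_1:=\frac\delta8\exp(-4M/\delta)$.

Choose $0<a_0=a_0(\delta)\leq1/4$ so that $(1+\delta/2)|\nabla U|\geq1+\delta/4$ in the periodic model whenever $a\leq a_0$. Choose $a\in C_0^\infty(G)$ with
\begin{equation}\label{ampl}
0\leq a\leq a_0,\qquad\int a^2k\dd\sigma_\Sigma\geq a_0^2c_1/2 .
\end{equation}
Extend $a|\nabla v|$ to a non-negative function $b\in C_0^\infty(S_T)$. We take its support so close to $\supp a$ that $\nabla v\neq0$ and $b\leq|\nabla v|/2$ on $\supp b\cap\overline{\{v>0\}}$. Put
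\[
D_\eps:=\bigl\{v>\eps b\,(1+\cos(x\cdot e/\eps))\bigr\}.
\]
The spatial gradient of the defining function is $\nabla v+b\sin(x\cdot e/\eps)e+O(\eps)$. So for small $\eps$ the boundary $\Sigma_\eps$ of $D_\eps$ in $S_T$ is smooth, and on each time slice it is a graph of height $O(\eps)$ over $\Sigma$.

Fix $0<t_0<t_1<T$ with $\supp b\subset\{t_0<t<t_1\}$. Let $v_\eps$ be caloric in $D_\eps$, zero outside $D_\eps$, and equal to $v$ for $t\leq t_0$. By the maximum principle, $v_\eps>0$ in $D_\eps$ and $0\leq v-v_\eps\leq C\eps$. The two domains coincide near and after the time $t_1$. Boundary estimates give $v-v_\eps\leq C\eps v$ at time $t_1$, and the maximum principle extends this to all later times. Writing $\rho_\eps:=|\nabla v_\eps|/k$, we get
\begin{equation}\label{late}
(1-C\eps)\rho\leq\rho_\eps\leq\rho\quad\text{for }t\geq t_1 .
\end{equation}

Next let $z_\eps=(x_\eps,t_\eps)\in\Sigma_\eps$, $t_0\leq t_\eps\leq t_1$, and $\eps\to0$. Pass to a subsequence along which $z_\eps\to z\in\Sigma$ and $x_\eps\cdot e/\eps$ converges modulo $2\pi$. After parabolic rescaling by $\eps$ about $z_\eps$, the domains converge smoothly to a translate of $D_{a(z),\nu(z)}\times\mathbb R$. If $a(z)=0$, this is a half space and we let $U=y\cdot\nu(z)$.

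By $|v-v_\eps|\leq C\eps$ and boundary Schauder estimates, a subsequence of the functions $\eps^{-1}v_\eps(x_\eps+\eps y,t_\eps+\eps^2s)$ converges smoothly up to the boundary. The limit is caloric, vanishes on the boundary, and equals $\nabla v(z)\cdot y+O(1)$. A bounded caloric function in $D_{a,\nu}\times\R$ which vanishes on the boundary is zero. Indeed, its absolute value is at most a fixed multiple of $\operatorname{erf}\bigl((y\cdot\nu+1)/\sqrt{4(s-s_0)}\bigr)$ for every $s_0<s$, and we can let $s_0\to-\infty$. The limit is therefore a translate of $|\nabla v(z)|U$. This proves that
\begin{equation}\label{two}
\rho_\eps=\rho\,|\nabla U|+o(1)\quad\text{uniformly on }\Sigma_\eps\cap\{t_0\leq t\leq t_1\}.
\end{equation}
Here $\rho$, $a$ and $\nu$ are evaluated at the nearest point of the slice of $\Sigma$, and $|\nabla U|$ is evaluated at the boundary points with $y\cdot e=x\cdot e/\eps$.

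By \eqref{late}, \eqref{two} and the choice of $a_0$, we have $\inf\rho_\eps>1$ for small $\eps$, and $\rho_\eps$ is uniformly bounded. So $v_\eps\in\mathcal A$, and the maximum principle for the gradients gives $|\nabla(v-v_\eps)|\leq C$.

Near $\supp a$, we can use $x\cdot e$ as a local coordinate on the slices of $\Sigma$ and $\Sigma_\eps$. In such coordinates, $\rho_\eps$ and the area element are, up to $o(1)$, continuous functions of the position and of the periodic variable $x\cdot e/\eps$. Averaging over periods, we obtain
\[
\int\Phi(\rho_\eps)\,k\dd\sigma_{\Sigma_\eps}\to\int\bigl\langle\Phi(\rho|\nabla U|)\bigr\rangle\,k\dd\sigma_\Sigma
\]
for every continuous function $\Phi$. With $\Phi(r)=r\log r$, the last two relations in \eqref{cell} give $\mathcal E(v_\eps)\to\mathcal E(v)<M$. With $\Phi=1$, the first relation in \eqref{cell} and \eqref{ampl} give $\lim P(v_\eps)\geq P(v)+ca_0^2c_1/2$.
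\end{proof}

\subsection{Passage to the limit}
Fix $M>\log(\Lambda/\lambda)=\mathcal E(u_0)$. Suppose that $u_j\in\mathcal A$ has been constructed, with $\mathcal E(u_j)<M$. Let $\Omega^j$, $\Sigma^j$, $\sigma^j$ and $\omega^j$ be the associated domain, boundary and measures. Choose $\xi_j\in C_0^1(S_T;\R^n)$ with
\[
|\xi_j|\leq k,\qquad\iint_{\Omega^j}\dv\xi_j\geq P(u_j)-2^{-j}.
\]
Let $I_j:=[2^{-j-2}T,(1-2^{-j-2})T]$. We choose $0<\theta_j<\theta_{j-1}$, where $\theta_{-1}=1$, so small that the set $N^j:=\overline{\Omega^j}\cap S_T\cap\{u_j\leq\theta_j\}$ satisfies
\begin{gather}
\iint_{N^j}(1+|\dv\xi_j|)\leq2^{-j},\label{N1}\\
0\notin N^j_t,\qquad\HH_{2^{-j}}(N^j_t)\leq\HH(\Sigma^j_t)+2^{-j}\qquad\text{for }t\in I_j .\label{N2}
\end{gather}
To arrange the last inequality, cover $\Sigma^j_t$ almost optimally by finitely many small open sets. The same covering serves for nearby times and for a thin neighbourhood of $\Sigma^j$, and $I_j$ is compact.

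Now apply Lemma \ref{step}, where $\delta$ is the largest power of $1/2$ not exceeding $1-P(u_j)$. We take $\eps$ so small that the resulting function $u_{j+1}$ satisfies
\[
0\leq u_j-u_{j+1}\leq2^{-j-1}\theta_j,
\]
and that $u_j-u_{j+1}$ has the spatial modulus of continuity $2^{-j-1}\varpi$. The latter is possible because, for small $\eps$, we have $C\min\{\eps,r\}\leq2^{-j-1}\varpi(r)$ for all $r>0$. As $P<1$, each value of $\delta$ is used only finitely many times. Hence $P(u_j)\to1$.

The functions $u_j$ converge uniformly to a function $u$ with $u_j-\theta_j\leq u\leq u_j$. This is a Green function of $\Omega:=\{u>0\}\subset E_\Lambda$, and it satisfies (b). By \eqref{mass}, $\omega=\omega_u$ is a probability measure, and $\omega^j\to\omega$ weakly in $S_T$. Both $\Omega^j\setminus\Omega$ and $\partial\Omega\cap S_T$ are contained in $N^j$. So $1_{\Omega^j}\to1_\Omega$ in $L^1$ by \eqref{N1}. By \eqref{N2}, $u(0,t)>0$ for $0<t<T$. Since $u_j\geq u$, on each compact time interval all the boundaries lie in a fixed compact set on which $k>0$.

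From $k\sigma^j\leq\omega^j$ and lower semicontinuity, it follows that $\nabla1_\Omega$ is a Radon measure in $S_T$, and that $\sigma_*:=|\nabla1_\Omega|$ satisfies $k\sigma_*\leq\omega$. On the other hand, by \eqref{N1},
\[
\int k\dd\sigma_*\geq\iint_\Omega\dv\xi_j\geq P(u_j)-2^{1-j}\to1 .
\]
Hence $\omega=k\sigma_*$. By Fubini's theorem and the structure theorem for sets of finite perimeter, $\sigma_*$ is the surface measure defined by the sets $\partial_*\Omega_t$.

It remains to compare $\sigma_*$ with $\sigma_{\partial\Omega}$. By \eqref{N2}, $\HH((\partial\Omega)_t)\leq\liminf_j\HH(\Sigma^j_t)$ for $0<t<T$. For a compact interval $I\subset(0,T)$, Fatou's lemma gives
\[
\sigma_{\partial\Omega}(\R^n\times I)\leq\liminf_{j\to\infty}\int_{\R^n\times I}k^{-1}\dd\omega^j
\leq\int_{\R^n\times I}k^{-1}\dd\omega=\sigma_*(\R^n\times I)<\infty .
\]
Every surface measure for $\Omega$ lies between $\sigma_*$ and $\sigma_{\partial\Omega}$, so they all coincide in $S_T$. This proves (a). \qed

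\begin{thebibliography}{CLW}

\bibitem[CLW]{CLW} L. A. Caffarelli, C. Lederman and N. Wolanski, \emph{Uniform estimates and limits for a two phase parabolic singular perturbation problem}, Indiana Univ. Math. J. \textbf{46} (1997), 453--489.

\bibitem[EG]{EG} L. C. Evans and R. F. Gariepy, \emph{Measure Theory and Fine Properties of Functions}, CRC Press, 1992.

\bibitem[Fa]{Fa} K. J. Falconer, \emph{The Geometry of Fractal Sets}, Cambridge University Press, 1985.

\bibitem[FZ]{FZ} A. Figalli and Y. R.-Y. Zhang, \emph{Serrin's overdetermined problem in rough domains}, arXiv:2407.02293.

\bibitem[Fu]{Fu} W. Fulks, \emph{A mean value theorem for the heat equation}, Proc. Amer. Math. Soc. \textbf{17} (1966), 6--11.

\bibitem[KW]{KW} R. Kaufman and J.-M. Wu, \emph{Singularity of parabolic measures}, Compositio Math. \textbf{40} (1980), 243--250.

\bibitem[KL]{KL} M. Keldysh and M. Lavrentiev, \emph{Sur la repr\'esentation conforme des domaines limit\'es par des courbes rectifiables}, Ann. Sci. \'Ecole Norm. Sup. \textbf{54} (1937), 1--38.

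\bibitem[LN]{LN} J. L. Lewis and K. Nystr\"om, \emph{On a parabolic symmetry problem}, Rev. Mat. Iberoam. \textbf{23} (2007), 513--536.

\bibitem[LV1]{LV1} J. L. Lewis and A. Vogel, \emph{On pseudospheres}, Rev. Mat. Iberoam. \textbf{7} (1991), 25--54.

\bibitem[LV2]{LV2} J. L. Lewis and A. Vogel, \emph{On some almost everywhere symmetry theorems}, in Nonlinear Diffusion Equations and Their Equilibrium States 3, Birkh\"auser, 1992, 347--374.

\bibitem[LV3]{LV3} J. L. Lewis and A. Vogel, \emph{A symmetry theorem revisited}, Proc. Amer. Math. Soc. \textbf{130} (2002), 443--451.

\bibitem[MM]{MM} P. Mattila and R. D. Mauldin, \emph{Measure and dimension functions: measurability and densities}, Math. Proc. Cambridge Philos. Soc. \textbf{121} (1997), 81--100.

\bibitem[Ny]{Ny} K. Nystr\"om, \emph{Square function estimates for the evolutionary $p$-Laplace equation}, arXiv preprint, 2022.

\end{thebibliography}

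\end{document}
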